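\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conj}{Conjecture}
\def\RQ{\mathsf{RQ}} \def\DQ{\mathsf{DQ}} \def\CQ{\mathsf{CQ}}
\def\first{\mathsf{first}} \def\last{\mathsf{last}}
\def\aa{\mathbf a} \def\bb{\mathbf b} \def\cc{\mathbf c} \def\ee{\mathbf e}
\def\pp{\mathbf p} \def\vv{\mathbf v} \def\xx{\mathbf x} \def\zz{\mathbf z}
\def\one{\mathbf 1} \def\zero{\mathbf 0}

\begin{document}
\title{Every Other Point: The Sharp Exponential Rate\\ of Fixed-Point Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Teng showed in 2007 that a randomized algorithm needs $(n/c^d)^{d-1}$ queries to find a fixed point of a discrete Brouwer function over $[1:n]^d$, once $n$ is large. The algorithm of Chen and Deng makes $O(n^{d-1})$ queries. These bounds differ by a factor $2^{\Theta(d^2)}$, which leaves a basic question:
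\begin{center}
\emph{By how much does each new dimension multiply the cost?}
\end{center}
We show that the answer is $n/2$. For all $d\ge2$ and $n\ge\max\{d,5\}$, the randomized and deterministic query complexities both lie between
\[
\Omega\big(d^{-2}(n/2)^{d-1}\big)\quad\text{and}\quad O\big(d^{3}(n/2)^{d-1}\big),
\]
with absolute constants. Thus the known upper bound was also exponentially far from the truth. Our bounds extend to every $n\ge5$, and they match up to $O(d^5)$ in all dimensions when $n\equiv1\pmod 4$. We also obtain the corresponding sharp rate for approximate fixed points of Lipschitz maps.
\end{abstract}

\section*{Prologue}

\begin{quotation}
\noindent Scene 1: \emph{You need a fixed point in a hundred-dimensional grid of side five, and you pay for each evaluation. You slice the grid through the middle and evaluate the whole slice, to learn which half to keep. The first invoice lists $5^{99}$ items.}

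\medskip
\noindent Scene 2: \emph{A colleague has the same task, and she also slices. But whenever she knows enough about the surroundings of a point, she makes up its value. Some of her values are wrong. She finds a true fixed point anyway, and her entire bill has at most $10^8\cdot3^{99}$ items. You ask whether some luck could have brought the $3$ down further. She says that it could not.}
\end{quotation}

\section{Introduction}

A discrete Brouwer function assigns to each point of $[n]^d=\{1,\dots,n\}^d$ either the zero vector or a unit step along an axis. No step leaves the grid, and no two corners of a unit cube receive opposite steps. Such a function always has a zero, which is a fixed point of the map that follows the steps. We study the number of evaluations needed to find one.

In a fixed dimension the order of growth is known. Chen and Deng \cite{CD} gave a deterministic algorithm with at most $7n^{d-1}$ queries. Chen and Teng \cite{CT} proved that randomized algorithms need $(n/c^d)^{d-1}$ queries, for a constant $c$ and all sufficiently large $n$. They concluded that fixed points are harder to find than local optima, for which Aldous's method \cite{Ald} uses $O(d^{1/2}n^{d/2})$ queries.

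In applications to games and markets, however, the dimension is large. The lower bound of \cite{CT} says nothing until $n$ is exponential in $d$, and even then it allows randomization to save a factor $2^{\Theta(d^2)}$.

\subsection*{Our Main Result}

We determine the complexity up to a polynomial in $d$. For $n\ge\max\{d,5\}$ it is
\[
(n/2)^{d-1}\cdot d^{\pm O(1)},
\]
with or without randomization. Theorem~\ref{main} gives bounds for every $n\ge5$. For example, the complexity over $[5]^d$ is $3^d\cdot d^{\pm O(1)}$. There are three consequences.

\begin{itemize}
\item When $n\ge\max\{d,5\}$ or $n\equiv1\pmod4$, randomization saves at most a factor $O(d^5)$.
\item On every grid of side $n\ge5$, finding a fixed point is harder than local search by a factor exponential in $d$.
\item Suppose that $F:[0,1]^d\to[0,1]^d$ and that $F-\mathrm{id}$ is $M$-Lipschitz in the maximum norm. Finding an $\epsilon$-approximate fixed point takes $(\lambda\pm O(1))^{d-1}d^{\pm O(1)}$ queries, where $\lambda=M(1-2\epsilon)/(4\epsilon)>2$ (Theorem~\ref{lip}).
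\end{itemize}

\subsection*{Related Work and Technical Contributions}

Exponential lower bounds for deterministic algorithms go back to Hirsch, Papadimitriou and Vavasis \cite{HPV}. Babichenko \cite{Bab} proved a randomized lower bound exponential in the dimension. Bounds of the form $2^{\Omega(d)}$, on grids of sufficiently large constant side, remain a starting point for reductions; see \cite{BCCH} for a recent one. In fixed dimension, Chen, Sun and Teng \cite{CST} studied quantum queries, and Br\^anzei and Li \cite{BL} studied limited adaptivity. To our knowledge, no earlier work identifies the base of the exponential.

Our lower bound packs parallel tracks at distance two in all coordinates but one. Neighboring tracks share their walls and interact through a $3\times3$ gadget that needs no additional room. As a result, we lose no constant factor per dimension. As in \cite{CT}, routes correct one coordinate at a time. We analyze them by deleting a random route, an idea used by G\"o\"os and Rubinstein \cite{GR} on butterfly graphs, in the framework of critical block sensitivity \cite{HN}. To fit the construction into a cube, we use a tightly packed form of the snake embedding of Chen, Deng and Teng \cite{CDT}.

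Our algorithm follows the divide-and-conquer plan of \cite{CD}, but guesses a value whenever a query might reveal too little. The guesses need not form a Brouwer function. We prove that their multilinear interpolation nevertheless has no zero, which is all that divide-and-conquer requires. The inequality behind this is in the spirit of reverse hypercontractivity \cite{MOS}. Its one-dimensional case is Buzano's inequality \cite{Buz}, and we include a short proof.

\subsection*{Paper Organization}

Section 2 defines the problems and states the theorems. Section 3 gives the reductions among them. Section 4 proves the lower bound for an auxiliary problem, and Section 5 presents the algorithm. Section 6 describes what is left open.

\section{Three Search Problems}

We write $\|\cdot\|$ for the maximum norm, $\ee_i$ for the $i$th unit vector, and $\one$ for the all-ones vector. Two integer points are \emph{adjacent} if their distance is at most $1$.

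A randomized algorithm must succeed with probability at least $9/10$ on every input, and its cost is its largest number of queries. Solutions can be checked with one query. So using another constant success probability, or expected cost as in \cite{CT}, changes our bounds only by an absolute factor.

\subsection{Discrete Brouwer Fixed Points}

\begin{defi}[Brouwer Functions]
Let $B\subset\mathbb Z^d$ be a box. A function $f:B\to\{\zero,\pm\ee_1,\dots,\pm\ee_d\}$ is \emph{bounded} if $\xx+f(\xx)\in B$ for all $\xx\in B$. It is \emph{direction-preserving} if adjacent points never have opposite nonzero values. It is a \emph{Brouwer function} if it has both properties.
\end{defi}

Let $\DQ^d(n)$ and $\RQ^d(n)$ be the deterministic and randomized query complexities of finding a zero of a Brouwer function on $[n]^d$. This is the problem $\mathsf{ZP}^d$ of \cite{CT}.

\begin{theo}[Main]\label{main}
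There is an absolute constant $\gamma>0$ with the following property. Let $d\ge2$ and $n\ge5$, and let $N$ be the largest odd integer not exceeding $(n+1)/2$. Then
\[
\frac{\gamma}{d^2}\,N^{d-1}\ \le\ \RQ^d(n)\ \le\ \DQ^d(n)\ \le\ 100\,d^3\Big(\frac{n+1}{2}\Big)^{d-1}.
\]
\end{theo}

The two bases coincide when $n\equiv1\pmod4$. In general $N\ge(n-2)/2$, so for $n\ge d$ both powers are within an absolute factor of $(n/2)^{d-1}$. Also $N>\sqrt n$ for every $n\ge5$, which gives the separation from local search.

We prove the lower bound for a stronger oracle. A \emph{cube query} names a set of pairwise adjacent points and receives all their values. Let $\CQ(n_1,\dots,n_d)$ be the randomized complexity of finding a zero on $[n_1]\times\dots\times[n_d]$ with cube queries. Clearly $\RQ^d(n)\ge\CQ(n,\dots,n)$.

\subsection{Approximate Fixed Points}

In the model of \cite{HPV}, the oracle evaluates a map $F:[0,1]^d\to[0,1]^d$ such that $F-\mathrm{id}$ is $M$-Lipschitz. The goal is a point $\zz$ with $\|F(\zz)-\zz\|\le\epsilon$.

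\begin{theo}[Lipschitz Maps]\label{lip}
Let $d\ge2$ and $0<\epsilon<1/2$, and suppose that $\lambda=M(1-2\epsilon)/(4\epsilon)>2$. The randomized and deterministic query complexities of this problem both lie between
\[
\gamma\, d^{-2}(\lambda-1)^{d-1}\qquad\text{and}\qquad100\,d^3(\lambda+3/2)^{d-1}.
\]
\end{theo}

\subsection{Find-a-Defect}

Let $N_1,\dots,N_m\ge3$ be odd. The elements of $V=[N_1]\times\dots\times[N_m]$ are called \emph{sites}. Let $\chi(\vv)=(-1)^{\sum_j(v_j-1)}$ be the checkerboard pattern. A \emph{schedule} of length $T$ is a sequence of directions $i_1,\dots,i_T\in[m]$.

\begin{defi}[Histories]
A \emph{history} for a schedule consists of sign patterns $\xi_0,\dots,\xi_T:V\to\{\pm1\}$ and, for each step $t\in[T]$, a set $P_t$ of disjoint pairs of sites $\{\vv,\vv+\ee_{i_t}\}$, such that
\begin{enumerate}
\item $\xi_0=\chi$ and $\xi_T=-\chi$; and
\item the two sites of each pair in $P_t$ have opposite signs in $\xi_{t-1}$, and these signs are swapped in $\xi_t$.
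\end{enumerate}
We call $(\vv,t)$ a \emph{defect} if $\vv$ lies in no pair of $P_t$ and $\xi_t(\vv)\ne\xi_{t-1}(\vv)$.
\end{defi}

The sum of the signs goes from $1$ to $-1$, and swaps preserve it. Hence every history has a defect. In the problem \textsf{Find-a-Defect}, the schedule is known and the history is hidden. A query $(\vv,t)$ returns $\xi_{t-1}(\vv)$, $\xi_t(\vv)$, and the pair of $P_t$ containing $\vv$, if there is one. In Section 4 we prove the following.

\begin{theo}[Complexity of \textsf{Find-a-Defect}]\label{defect}
Let $m,L\ge1$, let $N\ge3$ be odd, and suppose that $Q=LN^{m-1}\ge2$. There is a schedule on $[12L+1]\times[N]^{m-1}$, of length at most $580(L+(m-1)N)$, for which every randomized algorithm needs at least $Q/(8000(m+1))$ queries to find a defect.
\end{theo}

\section{Reductions Among the Problems}

\subsection{From Histories to Brouwer Functions}

\begin{theo}[Realization]\label{real}
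For every schedule of length $T$ on $[N_1]\times\dots\times[N_m]$, the randomized complexity of \textsf{Find-a-Defect} is at most $\CQ(2N_1-1,\dots,2N_m-1,4T+1)$.
\end{theo}

\begin{proof}
Given a history, put $\beta_t=\chi\xi_t$. Then $\beta_0\equiv1$ and $\beta_T\equiv-1$. The two sites of a pair in $P_t$ have the same value of $\beta_{t-1}$, and also the same value of $\beta_t$. Write $\ee=\ee_{m+1}$, and let $w(x)=(-1)^{x/2}$ for even $x$.

We define $f(\xx,s)$ for $\xx\in\prod_j[2N_j-1]$ and \emph{heights} $s\in\{0,\dots,4T\}$ by three rules. The third overrides the first two. We call $4t-3,4t-2,4t-1$ the heights of step $t$.

\begin{enumerate}
\item \textbf{[walls]} If some coordinate of $\xx$ is even, the value is $w(x_j)\ee_j$ for an index $j$ with $x_j$ even. At heights divisible by $4$, take the least such $j$. At the heights of step $t$, take the least such $j\ne i_t$, and take $j=i_t$ only if there is no other choice.

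\item \textbf{[tracks]} If $\xx=2\vv-\one$, the value is $\beta_t(\vv)\ee$ when $|s-4t|\le1$, and it is $\frac12(\beta_{t-1}(\vv)+\beta_t(\vv))\ee$ when $s=4t-2$.

\item \textbf{[swaps]} For each $\{\vv,\vv+\ee_i\}\in P_t$, consider the $3\times3$ \emph{block} with $\xx\in 2\vv-\one+\{\zero,\ee_i,2\ee_i\}$ and $s$ a height of step $t$. Its three rows, from lowest to highest, receive the constant values
\[
\beta_{t-1}(\vv)\ee,\qquad w(2v_i-2)\ee_i,\qquad\beta_t(\vv)\ee.
\]
\end{enumerate}
Here is an example of a block and its surroundings in the $(x_i,s)$-plane:
\[
\begin{array}{r|rrr|r}
\ee_i&-\ee&-\ee_i&-\ee&\ee_i\\ \hline
\ee_i&-\ee&-\ee&-\ee&\ee_i\\
\ee_i&\ee_i&\ee_i&\ee_i&\ee_i\\
\ee_i&\ee&\ee&\ee&\ee_i\\ \hline
\ee_i&\ee&-\ee_i&\ee&\ee_i
\end{array}
\]
The blocks are disjoint. The zeros of $f$ are exactly the points $(2\vv-\one,4t-2)$ for which $(\vv,t)$ is a defect.

\emph{No conflict between $\ee_i$ and $-\ee_i$, for $i\le m$.} Two adjacent wall points with values in $\{\pm\ee_i\}$ have the same even coordinate $x_i$, so their values agree. The only other points with such values are in the middle rows of blocks with $i_t=i$. All neighbors of such a row are at the heights of step $t$. At these heights, a value $\pm\ee_i$ occurs only where $x_j$ is odd for every $j\ne i$. So a neighbor with such a value lies in the plane of the block. It is either in the row itself or on one of the walls $x_i=2v_i\pm2$. These wall points belong to no block, since the pairs of $P_t$ are disjoint. They agree with the row because $w(2v_i+2)=w(2v_i-2)$.

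\emph{No conflict between $\ee$ and $-\ee$.} Say that a point \emph{belongs to} $\vv$ if it is on the track of $\vv$, or in the middle column of a block whose pair contains $\vv$. Every point with value $\pm\ee$ belongs to a site. For each site to which it belongs, its value is the one that rule 2 gives to that site's track at the same height. Distinct tracks are not adjacent, distinct middle columns are not adjacent, and a middle column is adjacent only to its own two tracks. Hence two adjacent points with values in $\{\pm\ee\}$ belong to a common site. Rule 2 never gives opposite values to consecutive heights of a track.

\emph{Boundedness.} A wall value $\pm\ee_j$ occurs only where $x_j$ is even, and thus $1<x_j<2N_j-1$. The middle row of a block has value $\ee_i$ if it meets $x_i=1$. It has value $-\ee_i$ if it meets $x_i=2N_i-1$, because $N_i$ is odd. Finally, all tracks have value $\ee$ at height $0$ and $-\ee$ at height $4T$.

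\emph{Simulation.} A cube query lies in a unit cube. The heights of this cube lie in $[4t-4,4t]$ for some $t$. Its projection to the first $m$ coordinates has exactly one corner with all coordinates odd, say $2\vv-\one$. Only the values above $2\vv-\one$ and $2\vv-\one\pm\ee_{i_t}$ can depend on the history, and the query $(\vv,t)$ determines them.
\end{proof}

\subsection{Folding a Box into a Cube}

The quantity $\CQ$ is symmetric in its arguments and is unchanged by adding a side of length $1$. It is also monotone: to lengthen side $i$, give all the new points the value $-\ee_i$.

\begin{lemm}[Folding Tightly]\label{fold}
For integers $a,\ell\ge1$ and odd $k\ge1$,
\[
\CQ(\dots,\,a,\ k\ell+1)\ \le\ \CQ(\dots,\,k(a+1)-1,\ \ell+2a+1).
\]
\end{lemm}

\begin{proof}
Let $f(\xx,u,s)$ be a Brouwer function, where $u\in[a]$ and $0\le s\le k\ell$. Write $\ee',\ee''$ for the last two unit vectors. Extend $f$ by the value $\ee'$ at $u=0$ and $-\ee'$ at $u=a+1$. Since $f$ is bounded, the extension is direction-preserving.

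The new coordinates are $y\in[k(a+1)-1]$ and $t\in\{-a,\dots,\ell+a\}$. For $0\le j<k$, \emph{strip} $j$ is given by $j(a+1)\le y\le(j+1)(a+1)$. Let $\varphi(y)$ be the distance from $y$ to $2(a+1)\mathbb Z$, and let $\bar t$ be the point of $[0,\ell]$ nearest to $t$. In strip $j$, set $f'(\xx,y,t)=f(\xx,u,s)$, where
\[
u=\max\big\{\min\{\varphi(y),\,\ell+a-t\},\,1-t\big\},\qquad
s=\begin{cases}j\ell+\bar t&j\text{ even},\\(j+1)\ell-\bar t&j\text{ odd}.\end{cases}
\]
In the first strip we omit the term $1-t$, and in the last strip we omit the term $\ell+a-t$.

We check that strips $j-1$ and $j$ agree on their common line $y=j(a+1)$. If $j$ is odd, both give $u=\min\{a+1,\ell+a-t\}$. If $j$ is even, both give $u=\max\{0,1-t\}$. The value of $s$ matters only when $u\in[a]$. This forces $t\ge\ell$ in the first case and $t\le0$ in the second, and then both strips give $s=j\ell$.

Pairwise adjacent points lie in a common strip, where $u$ and $s$ are $1$-Lipschitz. So $f'$ is direction-preserving, and one cube query to $f$ answers any cube query to $f'$. Every zero of $f'$ gives a zero of $f$.

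It remains to check boundedness in the last two coordinates. At $y=1$ we have $u\le1$, which excludes $-\ee'$. At the largest $y$ we have $u\ge a$, which excludes $\ee'$. At $t=-a$ we have $s=0$ in the first strip and $u=a+1$ elsewhere, which excludes $-\ee''$. At $t=\ell+a$ we have $s=k\ell$ in the last strip and $u=0$ elsewhere, which excludes $\ee''$.
\end{proof}

\begin{coro}[Trading Length for Dimension]\label{trade}
Let $N\ge3$ be odd, $n=2N-1$, and $r\ge1$. Replacing a side of length at most $N^r/3$ by $r$ sides of length $n$ does not decrease $\CQ$.
\end{coro}

\begin{proof}
Put $T_1=n$ and $T_{r+1}=N(T_r-3)+1$. Lemma~\ref{fold}, with $a=1$ and $k=N$, replaces a side $T_{r+1}$ by two sides $n$ and $T_r$. Since $T_{r+1}-4\ge N(T_r-4)$, we have $T_r\ge N^{r-1}(2N-5)\ge N^r/3$.
\end{proof}

\subsection{The Lower Bound of Theorem~\ref{main}}\label{lower}

We deduce from Theorem~\ref{defect} that $\CQ(n,\dots,n)\ge\gamma N^{d-1}/d^2$ in dimension $d$. By monotonicity we may take $n=2N-1$. Let $D=3(2400d+4)$. At least one query is always necessary, so for small enough $\gamma$ we may assume that $N^{d-1}>13^5D$.

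Suppose that $1\le m\le d$, $L\le N$ and $Q=LN^{m-1}\ge2$. Theorems~\ref{defect} and~\ref{real} give
\begin{equation}\label{box}
\CQ\big(\underbrace{n,\dots,n}_{m-1},\ 24L+1,\ 2400dN\big)\ \ge\ \frac{Q}{8000(d+1)}.
\end{equation}
It suffices to choose $m$ and $L$ so that this box folds into $[n]^d$ and $Q\ge N^{d-1}/(13^5D)$. The latter inequality also ensures $Q\ge2$.

\emph{Case 1: $N\ge13$.} Consider the numbers $kN^{r-1}$, where $r\ge1$ and $k\le N/13$ is odd. In increasing order they start at $1$, and consecutive ratios are at most $39$. So we can choose $k,r$ with
\[
D\le kN^{r-1}\le39D.
\]
Our assumption implies $r<d$. Let $m=d-r$ and $L=\lfloor N/(13k)\rfloor\ge N/(26k)$. Then
\[
Q\ \ge\ \frac{N^{d-1}}{26kN^{r-1}}\ \ge\ \frac{N^{d-1}}{1014D}.
\]
Apply Lemma~\ref{fold} with $a=24L+1$ and $\ell=\lceil2400dN/k\rceil$. The two new sides satisfy
\[
k(a+1)-1\le26kL-1\le n,\qquad
\ell+2a+1\le\frac{2400dN}{k}+52L\le\frac{DN}{3k}\le\frac{N^r}{3}.
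\]
Corollary~\ref{trade} now leaves $m+r=d$ sides of length $n$.

\emph{Case 2: $N<13$.} Let $r$ be least with $N^{r-1}\ge D$, so that $N^{r+3}\le13^5D<N^{d-1}$. Take $L=1$ and $m=d-r-3\ge2$. Then $Q=N^{d-1}/N^{r+3}\ge N^{d-1}/(13^5D)$. The last two sides in (\ref{box}) are at most $N^4/3$ and $N^r/3$. Corollary~\ref{trade} leaves $(m-1)+4+r=d$ sides of length $n$.\qed

\subsection{Between Grids and Lipschitz Maps: Proof of Theorem~\ref{lip}}

For $n\ge2$, let $h=(1-2\epsilon)/(n-1)$. Place the grid $[n]^d$ in $[\epsilon,1-\epsilon]^d$ by $\pp(\xx)=\epsilon\one+h(\xx-\one)$. We write $g=F-\mathrm{id}$.

\emph{Upper bound.} Take $n=\lceil2\lambda\rceil+1$, so that $Mh\le2\epsilon$. Let $f(\xx)=\zero$ if $\|g(\pp(\xx))\|\le\epsilon$. Otherwise, take the first $i$ with $|g_i(\pp(\xx))|>\epsilon$ and let $f(\xx)=\operatorname{sign}(g_i(\pp(\xx)))\,\ee_i$. This function is direction-preserving because $Mh\le2\epsilon$. It is bounded because $F$ maps into $[0,1]^d$. Apply Theorem~\ref{main}, noting that $(n+1)/2\le\lambda+3/2$.

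\emph{Lower bound.} Take $n=\lceil2\lambda\rceil\ge5$, so that $Mh>2\epsilon$. Put $\eta=\min\{Mh/2,\ \epsilon+\epsilon/M\}>\epsilon$. Let $\bar\zz$ be the coordinatewise projection of $\zz$ onto $[\epsilon,1-\epsilon]^d$. Given a Brouwer function $f$ on $[n]^d$, define
\[
\psi_i^\pm(\zz)=\min\Big\{\eta,\ M\max\big\{0,\ h-\operatorname{dist}\big(\bar\zz,\pp(f^{-1}(\pm\ee_i))\big)\big\}\Big\},\qquad g_i=\psi_i^+-\psi_i^-,
\]
where the distance to the empty set is infinite. The functions $\psi_i^\pm$ are $M$-Lipschitz. They are never both positive, since the two sets involved are at distance at least $2h$. Therefore $g_i$ is $M$-Lipschitz: if its signs at two points differ, split the segment between them at a zero of $g_i$.

We check that $F=\mathrm{id}+g$ maps into $[0,1]^d$. Suppose $g_i(\zz)<0$. Every $\xx$ with $f(\xx)=-\ee_i$ has $x_i\ge2$. Hence $z_i>\epsilon$ and $|g_i(\zz)|\le\min\{\eta,M(z_i-\epsilon)\}$. If $z_i\ge\eta$, this is at most $z_i$. Otherwise it is at most $M(\eta-\epsilon)\le\epsilon<z_i$. The case $g_i(\zz)>0$ is symmetric.

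The value $g(\zz)$ depends only on the points $\xx$ with $\|\pp(\xx)-\bar\zz\|<h$. These are pairwise adjacent, so one cube query evaluates $F$. Finally, choose $\xx$ with $\|\pp(\xx)-\bar\zz\|\le h/2$. If $f(\xx)\ne\zero$, then $\|g(\zz)\|=\eta>\epsilon$. So every approximate fixed point yields a zero of $f$. The bound follows from Section~\ref{lower}, since $N\ge(n-2)/2\ge\lambda-1$.\qed

\section{Randomized Lower Bound for \textsf{Find-a-Defect}}

We group the sites into bins and move units of charge among them. In a hard history, many units travel along random routes and one unit is lost. After one route is deleted, the history no longer shows which of two units was the lost one.

\subsection{Bins and Charges}

Let $W=[L]\times[N]^{m-1}$, so that $|W|=Q$. The \emph{bin} $\bb\in W$ consists of the twelve sites
\[
(v_1,b_2,\dots,b_m),\qquad 12b_1-10\le v_1\le12b_1+1.
\]
The bins cover all sites except those with $v_1=1$. The \emph{charge} of a bin is half the sum of its signs. For $|k|\le6$, the \emph{standard state} of charge $k$ is obtained from $\chi$ by flipping the first $|k|$ signs in the bin that are opposite to the sign of $k$. We build histories from four operations. Between operations, every bin is in a standard state.

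\begin{enumerate}
\item \textbf{[opening]} Start from $\chi$. For $j=2,\dots,m$, use one step in direction $j$ to swap all pairs $\{\vv,\vv+\ee_j\}$ with $v_1=\dots=v_{j-1}=1$ and $v_j$ even. This flips each site with $v_1=1$, other than $\one$, exactly once. Then swap the sites $\one$ and $\one+\ee_1$. After these $m$ steps, all sites outside the bins have their final signs. Bin $\one$ has charge $1$, and the other bins have charge $0$.

\item \textbf{[round]} Fix a direction $i$ and a set of disjoint pairs of bins $\{\bb,\bb+\ee_i\}$, called \emph{partners}. Partners redistribute their charges, keeping the sum. The $24$ sites of two partners lie on a grid path that uses only directions $1$ and $i$. On this path, any two sign patterns with the same sum are connected by at most $144$ swaps of unequal neighbors. Fix one such sequence for each choice of partners and of their old and new charges. We carry out these sequences in parallel, in exactly $288$ steps whose directions alternate between $1$ and $i$.

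\item \textbf{[reset]} In one step without swaps, say in direction $1$, put each bin into the standard state of a prescribed charge.

\item \textbf{[closing]} When all charges are $0$, flip every bin by six swaps, in one step in direction $1$. The result is $-\chi$.
\end{enumerate}
Defects occur only in resets, and exactly in those bins whose charge changes.

\subsection{Routes and Hard Histories}

A \emph{route} is a pair $(\aa,\bb)\in W^2$. For $0\le i\le m$, its $i$th \emph{waypoint} is $(b_1,\dots,b_i,a_{i+1},\dots,a_m)$. Two routes \emph{conflict} if they have the same $i$th waypoint for some $i$. In particular, a route conflicts with itself. A set of routes is \emph{valid} if no two distinct members conflict.

A \emph{pass} consists of stages $i=1,\dots,m$. Stage $1$ has $L$ rounds, and each other stage has $N$ rounds. In round $r$ of stage $i$, the partners are the pairs $\{\bb,\bb+\ee_i\}\subset W$ with $b_i\equiv r\pmod2$.

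Each route has a \emph{walker}, which starts at waypoint $0$. During stage $i$, it moves to the partner of its current bin whenever that brings it closer to waypoint $i$. If it has to move at all, it starts in round $1$ or $2$ and then moves in every round until it arrives. So it reaches waypoint $i$ by the end of the stage.

\begin{lemm}[Light Traffic]\label{traffic}
Before and after each round, every bin holds at most five walkers of a given valid set.
\end{lemm}

\begin{proof}
At the start of a stage, the walkers are in distinct bins. After $r\ge1$ rounds of stage $i$, at most one walker in a given bin has reached its waypoint $i$. Every other walker in the bin is displaced from its waypoint $i-1$ by $\pm r\ee_i$ or $\pm(r-1)\ee_i$. By validity there are at most four of these.
\end{proof}

For a valid set $\Gamma$, let $\first(\Gamma),\last(\Gamma):W\to\{0,1\}$ indicate the starting and ending bins of its routes. Let $I_\cc$ be the indicator of a single bin $\cc$. Call a pair $(X,Y)$ of functions on $W$ \emph{admissible} if
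\[
X=\first(\Gamma_0)+I_{\cc_0},\qquad Y=\last(\Gamma_0)
\]
for some valid $\Gamma_0$ and some bin $\cc_0$. For each admissible pair, fix one such $(\Gamma_0,\cc_0)$, \emph{depending only on $X$ and $Y$}.

Given an admissible $(X,Y)$ and any valid $\Gamma$, define the history $H(X,Y,\Gamma)$ as follows.
\begin{enumerate}
\item Perform the opening.
\item Perform a pass in which one walker carries the unit charge from bin $\one$ to bin $\cc_0$.
\item Reset the charges to $\first(\Gamma)-\first(\Gamma_0)$.
\item Perform a pass in which each walker of $\Gamma$ carries charge $+1$ and each walker of $\Gamma_0$ carries charge $-1$.
\item Reset all charges to $0$, and perform the closing.
\end{enumerate}
By Lemma~\ref{traffic}, the charges between operations stay in $[-5,5]$. All these histories have the same schedule, whose length is
\[
m+576(L+(m-1)N)+3\ \le\ 580(L+(m-1)N).
\]
The first reset changes the charges by $\first(\Gamma)-X$, and the second changes them by $Y-\last(\Gamma)$. In particular, all defects of
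\[
H_{\Gamma,\cc}=H\big(\first(\Gamma)+I_\cc,\ \last(\Gamma),\ \Gamma\big)
\]
lie in bin $\cc$.

We say that a query $(\vv,t)$ \emph{touches} a route in each of the following cases:
\begin{itemize}
\item $t$ is the first reset, and the route starts in the bin of $\vv$;
\item $t$ is the second reset, and the route ends in the bin of $\vv$;
\item $t$ belongs to a round of the second pass, and the walker of the route begins that round in the bin of $\vv$ or in its partner.
\end{itemize}
This relation depends only on the query and the route.

\begin{lemm}[Locality]\label{local}
A query touches at most ten routes of a valid set. If $\Gamma\cup\{\rho\}$ is valid and a query does not touch $\rho$, then the query has the same answer in $H(X,Y,\Gamma)$ and in $H(X,Y,\Gamma\cup\{\rho\})$.
\end{lemm}

\begin{proof}
The first claim follows from Lemma~\ref{traffic}. For the second, the two histories use the same $(\Gamma_0,\cc_0)$. They agree outside the bins, and throughout the opening, the first pass and the closing. Elsewhere, their charges differ only by the walker of $\rho$. An answer during a round is determined by the old and new charges of the queried bin and its partner, if it has one. A walker that begins the round outside these bins also ends it outside them. An answer during a reset is determined by the old and new charges of the queried bin.
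\end{proof}

\subsection{Proof of Theorem~\ref{defect}}

Consider an algorithm that makes at most $q$ queries, and let $K=\lfloor Q/(100(m+1))\rfloor$. Choose $\Gamma$ uniformly among the valid sets of $K$ routes. Such sets exist, since distinct routes of the form $(\aa,\aa)$ do not conflict. Independently, choose three independent uniform bins $\aa,\bb,\cc$. Put
\[
\rho_1=(\aa,\bb),\qquad\rho_2=(\cc,\bb),\qquad\Gamma_j=\Gamma\cup\{\rho_j\}\quad(j=1,2).
\]
Let $E_j$ be the event that $\rho_j$ conflicts with no route of $\Gamma$. Each waypoint of $\rho_j$ is uniform in $W$, so $E_j$ fails with probability at most $K(m+1)/Q\le1/100$.

On $E_1$, let run 1 be the execution of the algorithm on $H_{\Gamma_1,\cc}$. On $E_2$, let run 2 be its execution on $H_{\Gamma_2,\aa}$. Both runs use the same random coins.

Conditioned on $E_1$, the pair $(\Gamma_1,\rho_1)$ is uniform among the valid sets of size $K+1$ with one distinguished route, and $\cc$ is independent of it. Run 1 is determined by $\Gamma_1$, $\cc$ and the coins. Given these, $\rho_1$ is still uniform in $\Gamma_1$. By Lemma~\ref{local},
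\[
\Pr[\,E_1\text{ holds and run 1 touches }\rho_1\,]\le\frac{10q}{K+1}.
\]
The same bound holds for run 2 and $\rho_2$.

Now suppose that $E_1$ and $E_2$ hold, that $\aa\ne\cc$, and that run $j$ does not touch $\rho_j$ for $j=1,2$. The two histories have the same admissible pair,
\[
X=\first(\Gamma)+I_\aa+I_\cc,\qquad Y=\last(\Gamma)+I_\bb.
\]
By Lemma~\ref{local} and induction on the queries, both runs coincide with the execution on $H(X,Y,\Gamma)$. So they have the same output. But the defects of the first history lie in bin $\cc$, and those of the second lie in bin $\aa$. Hence one of the runs errs.

For each $j$, the probability that $E_j$ holds and run $j$ errs is at most $1/10$. A union bound gives
\[
1\ \le\ \frac2{100}+\frac1Q+\frac{20q}{K+1}+\frac2{10}.
\]
Since $Q\ge2$, we obtain $q\ge(K+1)/80\ge Q/(8000(m+1))$.\qed

\section{Deterministic Upper Bound}

We now prove the upper bound of Theorem~\ref{main}. A \emph{cell} is a unit $d$-cube with integer corners. Each integer point lies in $2^d$ cells, and its value rules out the opposite value at all their corners. The algorithm will query a point only if every nonzero answer would bring news to many of these cells.

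\subsection{Knowledge Representation and a Key Lemma}

First extend the Brouwer function $f$ from $[n]^d$ to $\{0,\dots,n+1\}^d$. At a new point $\xx$, let $i$ be the first index with $x_i\in\{0,n+1\}$. Put $f(\xx)=\ee_i$ if $x_i=0$, and $f(\xx)=-\ee_i$ otherwise. The extension is direction-preserving because $f$ is bounded. The new values are known without any query.

Whenever the true value of $f$ at a point is known and nonzero, we \emph{mark} all $2^d$ cells containing the point with that value. The corners of a cell are pairwise adjacent. Hence no cell receives two opposite marks, and each cell has at most $d$ distinct marks.

The algorithm also assigns permanent \emph{labels} $\tilde f(\xx)\in\{\pm\ee_1,\dots,\pm\ee_d\}$. At the start, the new points are labeled by their true values, and their cells are marked. Let $\delta=1/(17d^2)$. Other points are labeled by the following procedure.

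\begin{quote}
$\textsf{Label}(\xx)$:
\begin{enumerate}
\item If some value marks at least $(1-\delta)2^d$ of the cells containing $\xx$, let $\tilde f(\xx)$ be the first such value. Make no query and add no marks.
\item Otherwise, query $f(\xx)$. If it is $\zero$, output $\xx$ and halt. If not, let $\tilde f(\xx)=f(\xx)$ and mark the cells containing $\xx$.
\end{enumerate}
\end{quote}
Marks are never erased, so the following properties hold at all times.
\begin{description}
\item[(A.1)] For every labeled $\xx$, at least $(1-\delta)2^d$ of the cells containing $\xx$ have the mark $\tilde f(\xx)$.
\item[(A.2)] Every query with a nonzero answer adds more than $\delta2^d$ new marks.
\end{description}

For $\zz\in\mathbb R^d$, let $\mu_\zz$ be the distribution of its random rounding $\xx$: the coordinates $x_j\in\{\lfloor z_j\rfloor,\lceil z_j\rceil\}$ are independent, and $x_j$ has mean $z_j$.

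\begin{lemm}[Overlap]\label{overlap}
Let $\mu=\mu_\zz$. For all $A,B\subseteq\mathbb Z^d$,
\[
\mu(A)\,\mu(B)\ \le\ 2^{-d}\sum_{\text{\rm cells }C}\sqrt{\mu(A\cap C)\,\mu(B\cap C)}.
\]
\end{lemm}

\begin{proof}
Let $J$ be the set of indices $j$ with $z_j\notin\mathbb Z$. The support of $\mu$ is a discrete cube with free coordinates $J$. A cell that meets this cube meets it in a face, and each face arises from exactly $2^{d-|J|}$ cells. So the right-hand side equals
\begin{equation}\label{faces}
2^{-|J|}\sum_{S\subseteq J}\ \sum_{\phi\in\mathcal F_S}\sqrt{\mu(A\cap\phi)\,\mu(B\cap\phi)},
\end{equation}
where $\mathcal F_S$ is the set of faces with free coordinates $S$.

For $j\in J$, let $\Pi_j$ be the operator on $L^2(\mu)$ that averages over coordinate $j$. These are commuting orthogonal projections. Let $R_j=2\Pi_j-\mathrm{Id}$ be the corresponding reflections, and put $R_S=\prod_{j\in S}R_j$. Writing $I_A,I_B$ for the indicator functions, we have
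\[
\mu(A)\mu(B)=\Big\langle I_A,\ \Big(\prod_{j\in J}\Pi_j\Big)I_B\Big\rangle
=2^{-|J|}\sum_{S\subseteq J}\langle I_A,R_SI_B\rangle.
\]
The faces in $\mathcal F_S$ partition the support, and $R_S$ acts on each of them separately as an isometry. By Cauchy--Schwarz on each face, $\langle I_A,R_SI_B\rangle$ is at most the inner sum in (\ref{faces}).
\end{proof}

If every point in the support of $\mu_\zz$ is labeled, define
\[
G(\zz)=\mathbb E_{\xx\sim\mu_\zz}\big[\tilde f(\xx)\big].
\]
This is the multilinear interpolation of the labels. It is continuous on its domain, which is the union of the faces of cells whose vertices are all labeled.

\begin{lemm}[Key Lemma]\label{key}
$G(\zz)\ne\zero$ wherever $G$ is defined.
\end{lemm}

\begin{proof}
Suppose that $G(\zz)=\zero$, and let $\mu=\mu_\zz$. For each $i$, the labels $\ee_i$ and $-\ee_i$ then have equal probability. So for some $i$, the sets $A=\tilde f^{-1}(\ee_i)$ and $B=\tilde f^{-1}(-\ee_i)$ satisfy
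\[
\mu(A)=\mu(B)=\alpha\ge\frac1{2d}.
\]
Let $U$ be the set of cells marked $\ee_i$. None of them is marked $-\ee_i$, so (A.1) gives
\[
2^{-d}\sum_{C\notin U}\mu(A\cap C)\le\delta\alpha,\qquad
2^{-d}\sum_{C\in U}\mu(B\cap C)\le\delta\alpha.
\]
If either sum is extended over all cells, the left-hand side becomes $\alpha$. Split the sum in Lemma~\ref{overlap} into $U$ and its complement, and apply Cauchy--Schwarz to each part. This gives $\alpha^2\le2\alpha\sqrt\delta$. Hence $\alpha\le2/(\sqrt{17}\,d)<1/(2d)$, a contradiction.
\end{proof}

\subsection{Divide-and-Conquer with Guessed Labels}

We use three standard facts about the degree of a continuous map from the boundary of a solid box to $\mathbb R^d\setminus\{\zero\}$. It is invariant under homotopy. It is zero if the map extends to the box without zeros. It is additive when the box is cut in two and the map is extended to the cut without zeros.

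The algorithm maintains a solid box $\mathcal B$ with integer corners, such that every integer point of $\partial\mathcal B$ is labeled and $G$ has nonzero degree on $\partial\mathcal B$.

Initially $\mathcal B=[0,n+1]^d$. We have $G_i\ge0$ on the facet $z_i=0$, and $G_i\le0$ on the facet $z_i=n+1$. Together with Lemma~\ref{key}, this shows that the linear homotopy from $G$ to $\zz\mapsto\frac{n+1}2\one-\zz$ has no zero on $\partial\mathcal B$. So the degree is $(-1)^d$.

While $\mathcal B$ is not a cell, choose a longest side, of length $\ell\ge2$. Cut $\mathcal B$ by a hyperplane that divides this side into lengths $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$. Call $\textsf{Label}$, one point at a time, on the unlabeled integer points of the cut. If the algorithm has not halted, $G$ is now defined on the cut, and by Lemma~\ref{key} it has no zero there. At least one of the two parts therefore has nonzero degree, and we keep such a part. The labels determine the degrees, so this choice costs no query.

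\emph{Correctness.} If $\mathcal B$ ever became a cell, all its corners would be labeled. By Lemma~\ref{key}, $G$ would have no zero on $\mathcal B$, and the degree would be zero. So the algorithm halts before this happens, and it halts only at a true zero of $f$.

\emph{Number of queries.} The points labeled during one cut lie in the interior of $\mathcal B$. The cells containing them lie in the two layers of $\mathcal B$ next to the cut. These layers have $2\operatorname{vol}(\mathcal B)/\ell$ cells in total, and each cell holds at most $d$ marks. By (A.2), the number of nonzero answers during the cut is at most
\[
\frac{2d\operatorname{vol}(\mathcal B)}{\ell\,\delta\,2^d}\ \le\ \frac{17d^3}{2^{d-1}}\operatorname{vol}(\mathcal B)^{1-1/d},
\]
where we used $\ell\ge\operatorname{vol}(\mathcal B)^{1/d}$. Each cut multiplies the volume by at most $2/3$, and $1-1/d\ge1/2$. Including the final query, the total is at most
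\[
1+17d^3\Big(\frac{n+1}2\Big)^{d-1}\sum_{k\ge0}(2/3)^{k/2}\ \le\ 100\,d^3\Big(\frac{n+1}2\Big)^{d-1}.
\]
This completes the proof of Theorem~\ref{main}.\qed

\section{A Conjecture}

Two gaps remain. First, when $n\not\equiv1\pmod4$ is fixed and $d$ grows, the two bases in Theorem~\ref{main} differ, by at most $3/2$. Second, even where the bases agree, we have not determined the polynomial factor, which lies between $d^{-2}$ and $d^3$. We expect that randomization plays no role in either gap.

\begin{conj}[No Gain from Randomization]
There is an absolute constant $C$ such that $\DQ^d(n)\le C\cdot\RQ^d(n)$ for all $n,d\ge2$.
\end{conj}

\end{document}
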